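\documentclass[a4paper,10pt,parskip=half]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ws}{\overset{*}{\rightharpoonup}}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\Qb}{\overline Q}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\conc}{\mathfrak c}
\newcommand{\diff}{\mathfrak d}
\newcommand{\iinf}{\int_0^\infty\!\!\int_\Omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
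\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\setkomafont{title}{\normalfont\Large}
\title{Necessary and sufficient conditions for strong convergence of weighted gradients in the heat equation and an application to a chemotaxis system without dampening}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\KOMAoptions{abstract=true}
\begin{abstract}
\noindent
The first part of this paper concerns solutions of the Neumann problem for $v_{jt}=\Delta v_j+f_j$ whose data are merely bounded in $L^1$ and tend to an arbitrary signed measure. For each weight $\rho\in L^2(\R)$ we compute the exact amount by which $\rho(v_j)\nabla v_j$ fails to converge strongly in $L^2$. This gives a necessary and sufficient condition for strong convergence, and no larger class of weights is possible. For sources of one sign with an integrable limit, the condition reduces to a Kato-type condition which is strictly weaker than the weak $L^1$ convergence assumed by Fuest.\\[0.5em]
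In the second part we construct global generalized solutions of
\begin{align*}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(\frac uv\nabla v)+g(u),\\
v_t=\Delta v-uv
\end{cases}
\end{align*}
for large, nonradial data in every dimension, assuming only $g(0)\ge0$ and $\limsup_{s\to\infty}g(s)/s\le0$. This removes the superlinear dampening from Fuest's existence theorem and covers the original model of Keller and Segel, $g\equiv0$.\\[0.5em]
\textbf{AMS Classification (2020):} 35A35 (primary); 35D99, 35K05, 35R06, 92C17 (secondary)
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Part I: Characterizing strong convergence of weighted gradients}
Let $\Omega\subset\R^n$, $n\in\N$, be a smooth, bounded domain, $T\in(0,\infty)$ and $Q:=\Omega\times(0,T)$. We study sequences of solutions to
\begin{align}\label{prob}
\begin{cases}
v_{jt}=\Delta v_j+f_j&\text{in }Q,\\
\partial_\nu v_j=0&\text{on }\partial\Omega\times(0,T),\\
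v_j(\cdot,0)=v_{0j}&\text{in }\Omega
\end{cases}
\end{align}
with data bounded in $L^1$. Fuest \cite[Theorem~1.1]{F} proved that if the data are continuous and
\begin{align}\label{eq:fuest}
v_{0j}\to v_0\ \text{ in }L^1(\Omega),\qquad f_j\rightharpoonup f\ \text{ in }L^1(Q),
\end{align}
then a subsequence converges to the solution $v$ of the limit problem and satisfies
\begin{align}\label{eq:conv}
\rho(v_j)\nabla v_j\to\rho(v)\nabla v\qquad\text{strongly in }L^2_\loc(\Ob\times[0,T))
\end{align}
for $\rho=\one_{[-k,k]}$, $k\in\N$, and for $\rho(s)=(1+|s|)^{-r}$, $r>\frac12$. In cross-diffusive systems, \eqref{eq:conv} permits passing to the limit in products of two gradients.

For truncations and Dirichlet conditions, results under \eqref{eq:fuest} go back to the theory of renormalized solutions; see for instance \cite{BM,Por}. They were extended to measure data in \cite{DPP,Pet}. The most general version known to us is the stability theorem of Bidaut-V\'eron and Nguyen \cite{BVN}, a parabolic counterpart of \cite{DMOP}. It admits quasilinear operators and sources of the form $f_j-\nabla\cdot g_j+h_{jt}+\sigma_j^1-\sigma_j^2$. Here $f_j$ converges weakly in $L^1$, $g_j$ and $h_j$ converge strongly in the energy spaces, and $\sigma_j^1,\sigma_j^2\ge0$ tend to mutually singular measures carried by sets of capacity zero. These conditions are sufficient ones, and the conclusion concerns the truncations of $v_j-h_j$. Petitta and Porretta \cite[Section~5.1]{PP} point out that strong compactness of the truncations of $v_j$ itself is not known in general, even in their setting of mollified measures.

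For the heat equation \eqref{prob}, we determine exactly which data and which weights lead to \eqref{eq:conv}. Our arguments use linearity, and we make no claim about quasilinear operators.

Let $(P_t)_{t\ge0}$ be the Neumann heat semigroup, always acting on the space variable, and let $p_t(x,y)$ be its kernel, with $p_t:=0$ for $t\le0$. We write $\M$ for the space of finite signed Borel measures on $\Qb$, $\|\cdot\|$ for the total variation norm, and
\[
\Gamma\mu(x,t):=\int_{\Qb}p_{t-s}(x,y)\dd\mu(y,s)
\]
for the heat potential of $\mu\in\M$. A pair $(z_0,f)\in L^1(\Omega)\times L^1(Q)$ is identified with the measure $z_0\dd x\otimes\delta_0+f\dd x\dd t$, and $f$ with $(0,f)$. Thus the mild solution of \eqref{prob} is $\Gamma(v_{0j},f_j)$. Our standing assumption is
\begin{align}\label{H}\tag{H}
\mu_j:=(v_{0j},f_j)\in L^1(\Omega)\times L^1(Q),\qquad\mu_j\ws\mu\ \text{ in }\M,\qquad v_j:=\Gamma\mu_j,\qquad v:=\Gamma\mu.
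\end{align}
Every sequence of data bounded in $L^1$ has a subsequence satisfying \eqref{H}. We abbreviate $\zeta(t):=T-t$.

\begin{theorem}\label{th:main}
Assume \eqref{H}. Then $v_j\to v$ in $L^\lambda((0,T);W^{1,\lambda}(\Omega))$ for all $\lambda\in[1,\frac{n+2}{n+1})$. For $\rho\in L^2(\R)$ and $\delta\in(0,1)$, set $S(s):=\int_0^s(s-\tau)\rho^2(\tau)\dd\tau$ and
\[
D_{j,\delta}(\rho):=T\int_\Omega\big(S(v_{0j})-S(P_\delta v_{0j})\big)+\int_Q\zeta f_j\big(S'(v_j)-P_\delta[S'(P_\delta v_j)]\big).
\]
Then $\rho(v_j)\nabla v_j$ and $\rho(v)\nabla v$ belong to $L^2(Q)$, and
\begin{align}\label{eq:formula}
\limsup_{j\to\infty}\int_Q\zeta\,|\rho(v_j)\nabla v_j-\rho(v)\nabla v|^2=\lim_{\delta\searrow0}\limsup_{j\to\infty}D_{j,\delta}(\rho).
\end{align}
Moreover, the following statements are equivalent.
\begin{enumerate}
\item The convergence \eqref{eq:conv} holds for $\rho=\one_{[-k,k]}$ and all $k\in\N$.
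\item The convergence \eqref{eq:conv} holds for all $\rho\in L^2(\R)$.
\item The right-hand side of \eqref{eq:formula} vanishes for $\rho(s)=(1+s^2)^{-1/2}$, that is, for $S'=\arctan$.
\end{enumerate}
\end{theorem}

If (i)--(iii) hold, we say that \emph{the weighted gradients converge strongly}.

\begin{remark}
\begin{enumerate}
\item The main step towards \eqref{eq:formula} is Lemma~\ref{lm:moll}: for \emph{every} $\mu\in\M$, the truncations of $P_\delta\Gamma\mu$ converge strongly in the energy space as $\delta\searrow0$. This answers the analogue of the question from \cite{PP} for the Neumann heat equation and mollification by the heat kernel.
\item The class $L^2(\R)$ is optimal. For every other weight, including $(1+|s|)^{-1/2}$, \eqref{eq:conv} fails for some smooth data obeying \eqref{eq:fuest}; see Proposition~\ref{pr:weights}.
\item The statements in \cite{F} are local in time, so fixing $T$ is no restriction. The term $-\kappa v_j$ allowed there can be made part of the source. Indeed, in that case $v_j=\ee^{-\kappa t}\Gamma(v_{0j},\ee^{\kappa t}f_j)$ converges in $L^1(Q)$, so \eqref{H} and \eqref{eq:fuest} carry over to $f_j-\kappa v_j$.
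\end{enumerate}
\end{remark}

We next ask how far \eqref{eq:fuest} can be relaxed by a condition on the size of $f_j$ alone. For $0\le F\in L^1(Q)$ let
\[
\Gamma_\delta F(\cdot,t):=\int_{(t-\delta)^+}^tP_{t-s}F(\cdot,s)\dd s
\]
be the contribution of the recent past to $\Gamma F$. Conditions of Kato type (cf.\ \cite{AS}) require this function to be uniformly small. It turns out that smallness in measure, with respect to the source itself, is the right requirement:
\begin{align}\label{K}\tag{K}
\lim_{\delta\searrow0}\,\sup_{j\in\N}\int_Q|f_j|\min\{1,\Gamma_\delta|f_j|\}=0.
\end{align}

\begin{theorem}\label{th:kato}
Assume \eqref{H} and that $(v_{0j})_{j\in\N}$ converges in $L^1(\Omega)$.
\begin{enumerate}
\item If \eqref{K} holds, then the weighted gradients converge strongly.
\item Suppose that $f_j\ws f$ in $\M$ for some $f\in L^1(Q)$ and that one of the sequences $(f_j^+)_{j\in\N}$, $(f_j^-)_{j\in\N}$ is uniformly integrable. If the weighted gradients converge strongly, then \eqref{K} holds.
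\end{enumerate}
\end{theorem}

\begin{remark}\label{rm:kato}
\begin{enumerate}
\item Since $\|\Gamma_\delta F\|_{L^1(Q)}\le\delta\|F\|_{L^1(Q)}$, the integral in \eqref{K} is at most $\int_{\{|f_j|>N\}}|f_j|+N\delta\|f_j\|_{L^1(Q)}$ for every $N>0$. Hence uniform integrability implies \eqref{K}, and Theorem~\ref{th:kato} recovers \eqref{eq:conv} under \eqref{eq:fuest}, for the whole sequence. Example~\ref{ex} shows that \eqref{K} is strictly weaker, and also that boundedness in $L^1$ is not enough.
\item Without a restriction on the sign, no size condition can be necessary. Let $(F_j)_{j\in\N}$ be any bounded sequence in $L^1(Q)$. For fixed $j$ we have $F_j\sign\sin(Nx_1)\rightharpoonup0$ in $L^1(Q)$ as $N\to\infty$. So the weighted gradients converge strongly for $v_{0j}=0$ and $f_j=F_j\sign\sin(N_jx_1)$ if $N_j$ grows fast enough.
\end{enumerate}
\end{remark}

For nonnegative data there is also a structural description valid for arbitrary limits. For $0\le\mu\in\M$ put
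\[
\diff(\mu):=\sup\Big\{\int_{\Qb}\zeta\dd\beta:\ \beta\in\M,\ 0\le\beta\le\mu,\ \Gamma\beta\in L^\infty(Q)\Big\}.
\]
One should think of $\diff(\mu)$ as the weighted mass of the diffuse part of $\mu$ (cf.\ \cite{PPP}), although we only use the definition. The next theorem says that this mass has to be supplied by a part of the data which converges in energy. Thus a splitting of the kind \emph{assumed} in \cite{DMOP,BVN} is in fact necessary here.

\begin{theorem}\label{th:pos}
Assume \eqref{H} with $\mu_j\ge0$ for all $j\in\N$. The weighted gradients converge strongly if and only if
\begin{align}\label{D}\tag{D}
\begin{minipage}{0.85\textwidth}
for every $\eta>0$ there are $\beta_j\in\M$ with $0\le\beta_j\le\mu_j$ such that $(\Gamma\beta_j)_{j\in\N}$ is bounded in $L^\infty(Q)$ and converges in $L^2_\loc([0,T);W^{1,2}(\Omega))$, and $\liminf_{j\to\infty}\int\zeta\dd\beta_j\ge\diff(\mu)-\eta$.
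\end{minipage}
\end{align}
\end{theorem}

\subsection{Part II: Application to a chemotaxis system without dampening}
The principal application in \cite{F} is the global generalized solvability of
\[
u_t=\Delta u-\chi\nabla\cdot\Big(\frac uv\nabla v\Big)+g(u),\qquad v_t=\Delta v-uv
\]
when $g(s)/s\to-\infty$ as $s\to\infty$. This hypothesis makes the approximate densities uniformly integrable, which in turn yields strong convergence of $\nabla\ln v_j$.

In Theorem~\ref{th:app} we show that the dampening can be dropped altogether. We use \eqref{eq:conv} only for weights vanishing near $v=0$, and we cut off the first equation in the region where $v$ is small. On a logarithmic scale, this cut-off causes an arbitrarily small error, even if the approximate densities concentrate. Earlier work on the system is discussed in Section~\ref{sec:app}.

\section{A priori estimates for the heat equation with measure data}
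The kernel $p$ is nonnegative, symmetric and smooth for $t>0$, and $\int_\Omega p_t(x,y)\dd x=1$. We use the classical bound (see \cite{EI})
\begin{align}\label{eq:gauss}
p_t(x,y)+\sqrt t\,|\nabla_xp_t(x,y)|\le Ct^{-\frac n2}\ee^{-\frac{|x-y|^2}{Ct}}\qquad\text{for }x,y\in\Ob,\ t\in(0,T+1].
\end{align}
Fubini's theorem gives
\begin{align}\label{eq:mass}
\int_Q\Gamma\mu=\int_{\Qb}\zeta\dd\mu\qquad\text{for all }\mu\in\M.
\end{align}
If $z_0\in C_c^\infty(\Omega)$, $f\in C_c^\infty(Q)$, $z=\Gamma(z_0,f)$ and $S\in C^2(\R)$, the chain rule shows that
\begin{align}\label{eq:chain}
S(z)+\Gamma\big(S''(z)|\nabla z|^2\big)=\Gamma\big(S(z_0),S'(z)f\big).
\end{align}
With $\vartheta(\tau):=\min\{(\tau-1)^+,1\}$ and $\delta>0$, we describe the contribution of the remote past by
\[
R_\delta\mu(x,t):=\int_{\Qb}\vartheta\Big(\frac{t-s}\delta\Big)p_{t-s}(x,y)\dd\mu(y,s).
\]
We begin with a well-known compactness property.

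\begin{lemma}\label{lm:comp}
Let $\lambda\in[1,\frac{n+2}{n+1})$, $Y:=L^\lambda((0,T);W^{1,\lambda}(\Omega))$ and $\mu_j\ws\mu$ in $\M$. Then $R_\delta\mu_j\to R_\delta\mu$ in $C^0(\Qb)$ for each $\delta>0$, $R_\delta\mu\to\Gamma\mu$ in $Y$ as $\delta\searrow0$, and $\Gamma\mu_j\to\Gamma\mu$ in $Y$.
\end{lemma}
\begin{proof}
The kernel of $R_\delta$ and its $x$-gradient are continuous on $\Qb\times\Qb$. Hence $R_\delta\mu_j\to R_\delta\mu$ and $\nabla R_\delta\mu_j\to\nabla R_\delta\mu$ uniformly. By \eqref{eq:gauss}, $\|p_t(\cdot,y)\|_{W^{1,\lambda}(\Omega)}^\lambda\le Ct^{-(\lambda+n(\lambda-1))/2}$, which is integrable near $t=0$. Minkowski's inequality thus shows that $\Gamma-R_\delta\colon\M\to Y$ tends to zero in the operator norm as $\delta\searrow0$.
\end{proof}

The first of the next two estimates is the usual truncation estimate \cite{BG}. The second is a pointwise version of it, in which only the smaller of two potentials appears. Throughout, we write $\nabla T_kz:=\one_{\{|z|\le k\}}\nabla z$.

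\begin{lemma}\label{lm:energy}
Let $\mu\in\M$ and $z:=\Gamma\mu$. For all Borel functions $\rho\in L^2(\R)$ and all $k>0$,
\begin{align}
\int_Q\rho^2(z)|\nabla z|^2&\le\|\rho\|_{L^2(\R)}^2\|\mu\|,\label{eq:energy}\\
\Gamma\big(|\nabla T_kz|^2\big)&\le k^2+2k\min\{\Gamma\mu^+,\Gamma\mu^-\}\qquad\text{a.e.\ in }Q.\label{eq:pot}
\end{align}
In particular, changing $\rho$ on a null set does not affect $\rho(z)\nabla z$.
\end{lemma}
\begin{proof}
Choose nonnegative $a_i,b_i\in C_c^\infty(Q)$ with $a_i\ws\mu^+$ and $b_i\ws\mu^-$, and set $z_i:=\Gamma(a_i-b_i)$. By Lemma~\ref{lm:comp} we may assume $(z_i,\nabla z_i,\Gamma a_i)\to(z,\nabla z,\Gamma\mu^+)$ a.e.

Let $0\le\phi\in C_c^0(\R)$ and $S(s):=\int_0^s(s-\tau)\phi(\tau)\dd\tau$. Then $S\ge0$, $S(0)=0$ and $|S'|\le\int\phi$, so testing the equation for $z_i$ with $S'(z_i)$ gives $\int_Q\phi(z_i)|\nabla z_i|^2\le\int\phi\cdot\int_Q(a_i+b_i)$. By Fatou's lemma, $\int_Q\phi(z)|\nabla z|^2\le\|\mu\|\int\phi$. Thus the image of the measure $|\nabla z|^2\dd x\dd t$ under $z$ is at most $\|\mu\|$ times Lebesgue measure. This is \eqref{eq:energy}.

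Now suppose also $\phi\le\one_{(-k,k)}$ and take $S(s):=\int_{-\infty}^s(s-\tau)\phi(\tau)\dd\tau$. Then $S\ge0$, $S(0)\le k^2$ and $0\le S'\le2k$, so \eqref{eq:chain} yields $\Gamma(\phi(z_i)|\nabla z_i|^2)\le k^2+2k\Gamma a_i$. Applying Fatou's lemma and letting $\phi\nearrow\one_{(-k,k)}$ gives the bound by $k^2+2k\Gamma\mu^+$. The other bound follows on replacing $\mu$ by $-\mu$.
\end{proof}

We also need a form of the domination principle of classical potential theory (cf.\ \cite{Doob}).

\begin{lemma}\label{lm:dom}
Let $0\le e\in L^1(Q)$, $K\ge0$ and $0\le\gamma\in\M$. If $\Gamma e\le K+\Gamma\gamma$ holds a.e.\ in $\{e>0\}$, then it holds a.e.\ in $Q$.
\end{lemma}
\begin{proof}
Fix a convex $S\in C^2(\R)$ with $0\le S'\le1$ which vanishes precisely on $(-\infty,K]$. Choose nonnegative $e_i,\gamma_i\in C_c^\infty(Q)$ with $e_i\to e$ in $L^1(Q)$ and $\gamma_i\ws\gamma$. Then $z_i:=\Gamma(e_i-\gamma_i)\to z:=\Gamma e-\Gamma\gamma$ in $L^1(Q)$, and $S(z_i)\le\Gamma(S'(z_i)e_i)$ by \eqref{eq:chain}. Since $S'(z_i)e_i\to S'(z)e=0$ in $L^1(Q)$, we obtain $S(z)=0$ a.e.
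\end{proof}

It follows that a function with an almost bounded potential has little mass on the set where another potential is large. This replaces the capacitary estimates customary in this context.

\begin{lemma}\label{lm:cap}
Let $0\le e\in L^1(Q)$, $K>0$ and $0\le\gamma\in\M$ satisfy $\Gamma e\le K+\Gamma\gamma$ a.e. Then
\[
\int_{\{|\Gamma\sigma|>m\}}\zeta e\le T\Big(2\|\gamma\|+\frac{2K\|e\|_{L^1(Q)}}L+\frac{L\|\sigma\|}m\Big)\qquad\text{for all }\sigma\in\M\text{ and }L,m>0.
\]
\end{lemma}
\begin{proof}
We split $e$ into three parts. Let $e_1:=e\one_{\{\Gamma e>2K\}}$. Almost everywhere in $\{e_1>0\}$ we have $\Gamma e_1\le\Gamma e\le2\Gamma\gamma$. Lemma~\ref{lm:dom} and \eqref{eq:mass} therefore give $\int_Q\zeta e_1\le2T\|\gamma\|$.

Put $e':=e-e_1$ and let $\Gamma^*h(y,s):=\int_Qp_{t-s}(x,y)h(x,t)\dd x\dd t$ denote the adjoint potential. Then $e_2:=e'\one_{\{\Gamma^*e'>L\}}$ satisfies
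\[
L\int_Qe_2\le\int_Qe'\,\Gamma^*e'=\int_Qe'\,\Gamma e'\le2K\|e\|_{L^1(Q)}.
\]

Finally, let $e_3:=e'-e_2$. We have $\Gamma^*e_3\le L$ in $\{e_3>0\}$, and hence a.e.\ in $Q$ by Lemma~\ref{lm:dom} with time reversed. As $\Gamma^*e_3$ is lower semicontinuous by Fatou's lemma, this bound holds at every point of $\Qb$. Consequently,
\[
m\int_{\{|\Gamma\sigma|>m\}}e_3\le\int_Qe_3\,\Gamma|\sigma|=\int_{\Qb}\Gamma^*e_3\dd|\sigma|\le L\|\sigma\|.\qedhere
\]
\end{proof}

\section{Computing the defect: proof of Theorem~\ref{th:main}}
By Lemma~\ref{lm:comp} the gradients converge in measure, so concentration is the only obstacle to \eqref{eq:conv}. In Subsection~\ref{sec:conc} we quantify concentration and exclude it under \eqref{K}. In Subsection~\ref{sec:moll} we exclude it under \eqref{D} and for mollified measures. The theorem then follows by comparing $v_j$ with $P_\delta v_j$.

\subsection{Sequences without concentration}\label{sec:conc}
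Let $L^2_\zeta$ be the space with norm $\|X\|_\zeta:=(\int_Q\zeta|X|^2)^{1/2}$. For sequences bounded in $L^2(Q)$, convergence in $L^2_\zeta$ is equivalent to convergence in $L^2_\loc(\Ob\times[0,T))$. For such a sequence $(X_j)_{j\in\N}$ we set
\[
\conc(X_j):=\lim_{N\to\infty}\limsup_{j\to\infty}\big\|(|X_j|-N)^+\big\|_\zeta\le\limsup_{j\to\infty}\|X_j\|_\zeta.
\]
This number vanishes if the sequence is bounded in $L^\infty(Q)$ or converges in $L^2_\zeta$. If $|X_j|\le|Y_j|+|Z_j|$, then $\conc(X_j)\le\conc(Y_j)+\conc(Z_j)$. Moreover,
\begin{align}\label{eq:c}
\conc(X_j)=\limsup_{j\to\infty}\|X_j-X\|_\zeta\qquad\text{if }X_j\to X\text{ in measure},
\end{align}
because then $\conc(X_j)=\conc(X_j-X)$ and $\min\{|X_j-X|,N\}\to0$ in $L^2(Q)$ for each $N$.

We call $(z_j)_{j\in\N}$ \emph{non-concentrating} if the $z_j$ are the potentials of a bounded sequence in $\M$ and $\conc(\nabla T_kz_j)=0$ for all $k\in\N$.

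\begin{lemma}\label{lm:equiv}
Let $\mu_j\ws\mu$ in $\M$, $z_j:=\Gamma\mu_j$ and $z:=\Gamma\mu$. For every $\rho\in L^2(\R)$, we have $\rho(z_j)\nabla z_j\to\rho(z)\nabla z$ in measure and weakly in $L^2(Q)$. If $(z_j)$ is non-concentrating, the convergence is strong in $L^2_\zeta$. Conversely, $(z_j)$ is non-concentrating if the convergence is strong in $L^2_\zeta$ for all $\rho=\one_{[-k,k]}$, $k\in\N$, or for one positive continuous $\rho\in L^2(\R)$.
\end{lemma}
\begin{proof}
By \eqref{eq:energy}, the linear maps $\rho\mapsto\rho(z_j)\nabla z_j$ and $\rho\mapsto\rho(z)\nabla z$ from $L^2(\R)$ to $L^2(Q)$ are uniformly bounded. It thus suffices to prove the first two claims for $\rho\in C_c^0(\R)$. Convergence in measure then follows from Lemma~\ref{lm:comp}, and together with boundedness it implies weak convergence. The second claim follows from \eqref{eq:c} and $|\rho|\le C\one_{[-k,k]}$. The converse also follows from \eqref{eq:c}, since $\one_{[-k,k]}\le C_k\rho$ for positive continuous $\rho$.
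\end{proof}

A sum may be small where both summands are large, so it is not obvious that non-concentrating sequences can be added. The following condition ensures that they can.

\begin{lemma}\label{lm:sum}
Let $(\mu_j)$ be bounded in $\M$ and $z_j:=\Gamma\mu_j=a_j+b_j$, where $(a_j)$ and $(b_j)$ are non-concentrating. Suppose that for each $\eta>0$ there are $K>0$ and $0\le\gamma_j\in\M$ with
\begin{align}\label{eq:sep}
\|\gamma_j\|\le\eta\quad\text{and}\quad\min\{\Gamma\mu_j^+,\Gamma\mu_j^-\}\le K+\Gamma\gamma_j\ \text{ a.e.}\qquad\text{for all }j\in\N.
\end{align}
Then $(z_j)$ is non-concentrating.
\end{lemma}
\begin{proof}
Let $M$ bound the norms of the data of $z_j$ and $b_j$. For $k,m\in\N$,
\[
|\nabla T_kz_j|\le|\nabla T_{k+m}a_j|+|\nabla T_mb_j|+\one_{\{|b_j|>m\}}|\nabla T_kz_j|.
\]
By Lemma~\ref{lm:energy} and \eqref{eq:sep}, the function $e_j:=|\nabla T_kz_j|^2$ satisfies $\|e_j\|_{L^1(Q)}\le2kM$ and $\Gamma e_j\le K'+\Gamma(2k\gamma_j)$, where $K':=k^2+2kK$. Hence Lemma~\ref{lm:cap} gives
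\[
\conc(\nabla T_kz_j)^2\le T\Big(4k\eta+\frac{4kMK'}L+\frac{LM}m\Big).
\]
Let first $m\to\infty$, then $L\to\infty$ and finally $\eta\searrow0$.
\end{proof}

This allows us to treat the positive and negative parts of the data separately.

\begin{lemma}\label{lm:kato}
Let $(v_{0j})$ converge in $L^1(\Omega)$, and let $(f_j)$ be bounded in $L^1(Q)$ and satisfy \eqref{K}. Then $v_j:=\Gamma(v_{0j},f_j)$ defines a non-concentrating sequence.
\end{lemma}
\begin{proof}
Suppose first that $v_{0j},f_j\ge0$. Let $M:=\sup_j\|f_j\|_{L^1(Q)}$ and $\eta\in(0,1)$. By \eqref{K} and the convergence of $(v_{0j})$, there are $\delta\in(0,T)$ and $N>0$ such that, with $h_j:=f_j\one_{\{\Gamma_\delta f_j\le\eta\}}$, the measures
\[
\gamma_j:=\big((v_{0j}-N)^+,f_j-h_j\big)\qquad\text{satisfy }\|\gamma_j\|\le\eta\text{ for all }j\in\N.
\]
We write $v_j$ as a sum of four nonnegative terms,
\[
v_j=P_t\min\{v_{0j},N\}+(\Gamma-\Gamma_\delta)h_j+\Gamma_\delta h_j+\Gamma\gamma_j.
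\]
The first is at most $N$, and its gradient converges in $L^2(Q)$ because its initial value converges in $L^2(\Omega)$. The second term and its gradient are uniformly bounded by \eqref{eq:gauss}.

As to the third term, let $I$ be a time interval of length $\delta$. In $\{h_j\one_I>0\}$ we have $\Gamma(h_j\one_I)\le\Gamma_\delta f_j\le\eta$, so $\Gamma(h_j\one_I)\le\eta$ a.e.\ in $Q$ by Lemma~\ref{lm:dom}. Since $(t-\delta,t)$ meets at most two of the intervals $(i\delta,(i+1)\delta)$, $i\in\mathbb Z$, we obtain $\Gamma_\delta h_j\le2\eta$ a.e. Furthermore, $\Gamma_\delta h_j$ is the potential of $h_j-\one_{\{t>\delta\}}P_\delta h_j(\cdot,t-\delta)$, which has norm at most $2M$. So \eqref{eq:energy} with $\rho=\one_{[0,2\eta]}$ yields $\int_Q|\nabla\Gamma_\delta h_j|^2\le4M\eta$.

Finally, $\Gamma\gamma_j\le k$ wherever $v_j\le k$, and $\int_Q|\nabla T_k\Gamma\gamma_j|^2\le2k\eta$. Altogether,
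\[
\conc(\nabla T_kv_j)\le\sqrt{4TM\eta}+\sqrt{2Tk\eta}\qquad\text{and}\qquad v_j\le K+\Gamma\gamma_j
\]
with $K$ independent of $j$. The first inequality proves the claim for nonnegative data. In general, we apply this to $(v_{0j}^\pm,f_j^\pm)$. The second inequality then provides \eqref{eq:sep}, and Lemma~\ref{lm:sum} applies.
\end{proof}

As a first consequence, the chain rule extends to integrable data.

\begin{lemma}\label{lm:chain}
Let $(z_0,f)\in L^1(\Omega)\times L^1(Q)$, $z:=\Gamma(z_0,f)$ and $S\in W^{2,1}_\loc(\R)$ with $S''\in L^1(\R)$. Then \eqref{eq:chain} holds a.e.\ in $Q$, and
\begin{align}\label{eq:id}
\int_QS(z)+\int_Q\zeta S''(z)|\nabla z|^2=T\int_\Omega S(z_0)+\int_Q\zeta S'(z)f.
\end{align}
\end{lemma}
\begin{proof}
Let first $S\in C^2(\R)$. Approximate the data in $L^1$ by smooth, compactly supported ones, and denote the solutions by $z_i$. By Remark~\ref{rm:kato}~(i) and Lemma~\ref{lm:kato}, $(z_i)$ is non-concentrating. Lemma~\ref{lm:equiv} with $\rho^2=(S'')^\pm$ gives $\zeta S''(z_i)|\nabla z_i|^2\to\zeta S''(z)|\nabla z|^2$ in $L^1(Q)$. In view of \eqref{eq:mass} and the boundedness of $S'$, all terms in \eqref{eq:chain} converge in $L^1(Q)$. For general $S$, approximate $S''$ in $L^1(\R)$, keeping $S(0)$ and $S'(0)$ fixed, and use \eqref{eq:energy}. Integrating \eqref{eq:chain} over $Q$ gives \eqref{eq:id}.
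\end{proof}

\subsection{Strong convergence for mollified measures}\label{sec:moll}
For nonnegative data, the measure describing the concentration of energy has a bounded potential and is dominated by the limit of the data. This leads to the following estimate.

\begin{lemma}\label{lm:defect}
If $0\le\mu_j\ws\mu$ in $\M$, then $\conc(\nabla T_k\Gamma\mu_j)^2\le2k\,\diff(\mu)$ for all $k\in\N$.
\end{lemma}
\begin{proof}
Let $X_j:=\nabla T_k\Gamma\mu_j$ and $X:=\nabla T_k\Gamma\mu$, so that $X_j\to X$ in measure. By \eqref{eq:c}, we may pass to a subsequence along which $|X_j-X|^2\ws\omega$ in $\M$, where $\int\zeta\dd\omega$ is the number to be estimated. By \eqref{eq:pot} we have $\Gamma(|X_j-X|^2)\le4k^2$, whence $\Gamma\omega\le4k^2$ by Lemma~\ref{lm:comp}. By the definition of $\diff$, it remains to show that $\omega\le2k\mu$.

Let $E\subset\Qb$ be compact and let $\varphi\in C^0(\Qb;[0,1])$ equal $1$ near $E$. Choose a relatively open set $U\supset E$ at positive distance from $\supp(1-\varphi)$. By \eqref{eq:gauss}, there is $C>0$ such that $|\nabla\Gamma((1-\varphi)\mu_j)|\le C$ in $U$ for all $j$. Since $0\le\Gamma(\varphi\mu_j)\le\Gamma\mu_j$, it follows that
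\[
|X_j-X|\le|\nabla T_k\Gamma(\varphi\mu_j)|+\min\{|X_j-X|,C+|X|\}\qquad\text{in }U.
\]
The last term tends to $0$ in $L^2(Q)$ by dominated convergence. Using \eqref{eq:energy}, we find
\[
\omega(E)\le\omega(U)\le\liminf_{j\to\infty}\int_U|X_j-X|^2\le2k\int_{\Qb}\varphi\dd\mu.
\]
Taking the infimum over $\varphi$ gives $\omega(E)\le2k\mu(E)$, and inner regularity completes the proof.
\end{proof}

\begin{lemma}\label{lm:D}
If $0\le\mu_j\ws\mu$ in $\M$ and \eqref{D} holds, then $(\Gamma\mu_j)$ is non-concentrating.
\end{lemma}
\begin{proof}
Fix $k\in\N$ and $\eta>0$, and take $\beta_j$ from \eqref{D}. We pass to a subsequence which realizes the upper limit in \eqref{eq:c} for $X_j=\nabla T_k\Gamma\mu_j$ and along which $\beta_j\ws\beta$. Then $0\le\beta\le\mu$ and $\Gamma\beta\in L^\infty(Q)$. Adding $\beta$ to a competitor for $\diff(\mu-\beta)$ produces a competitor for $\diff(\mu)$, so $\diff(\mu-\beta)\le\diff(\mu)-\int\zeta\dd\beta\le\eta$.

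The gradients $\nabla\Gamma\beta_j$ are bounded in $L^2(Q)$ by \eqref{eq:energy} and hence converge in $L^2_\zeta$. As
\[
|\nabla T_k\Gamma\mu_j|\le|\nabla\Gamma\beta_j|+|\nabla T_k\Gamma(\mu_j-\beta_j)|,
\]
Lemma~\ref{lm:defect} yields $\conc(\nabla T_k\Gamma\mu_j)^2\le2k\eta$.
\end{proof}

For $\mu\in\M$ and $\delta\in(0,1)$, define $P_\delta\mu\in\M$ by $\int\varphi\dd(P_\delta\mu):=\int P_\delta\varphi\dd\mu$ for $\varphi\in C^0(\Qb)$. Then $\|P_\delta\mu\|\le\|\mu\|$, $P_\delta\mu\ws\mu$ as $\delta\searrow0$, and
\begin{align}\label{eq:commute}
\Gamma P_\delta\mu(x,t)=P_\delta\Gamma\mu(x,t)=\int_{\{s<t\}}p_{t-s+\delta}(x,y)\dd\mu(y,s).
\end{align}
We can now show that this regularization never creates concentration.

\begin{lemma}\label{lm:moll}
Let $\mu\in\M$, $z:=\Gamma\mu$ and $\rho\in L^2(\R)$. Then $\rho(P_\delta z)\nabla P_\delta z\to\rho(z)\nabla z$ in $L^2_\zeta$ as $\delta\searrow0$.
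\end{lemma}
\begin{proof}
Let $(\delta_j)\subset(0,1)$ be a null sequence and $\mu_j:=P_{\delta_j}\mu$. By Lemma~\ref{lm:equiv}, it suffices to show that $(\Gamma\mu_j)$ is non-concentrating.

Suppose first that $\mu\ge0$. If $0\le\beta\le\mu$ and $\Gamma\beta$ is bounded, then $\Gamma\beta\in L^2((0,T);W^{1,2}(\Omega))$ by \eqref{eq:energy}. The semigroup is contractive on $L^\infty(\Omega)$, and contractive and strongly continuous on $W^{1,2}(\Omega)$. Hence the potentials of $\beta_j:=P_{\delta_j}\beta\le\mu_j$ are uniformly bounded and converge in $L^2((0,T);W^{1,2}(\Omega))$. Since $\int\zeta\dd\beta_j=\int\zeta\dd\beta$, condition \eqref{D} holds, and Lemma~\ref{lm:D} applies.

For general $\mu$, both $(\Gamma P_{\delta_j}\mu^+)$ and $(\Gamma P_{\delta_j}\mu^-)$ are thus non-concentrating, and it remains to verify \eqref{eq:sep}. Given $\eta>0$, the Hahn decomposition and inner regularity provide disjoint compact sets $E^+,E^-\subset\Qb$ such that
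\[
\gamma:=\one_{\Qb\setminus E^+}\mu^++\one_{\Qb\setminus E^-}\mu^-\qquad\text{satisfies }\|\gamma\|\le\eta.
\]
Since $\mu_j^\pm\le P_{\delta_j}\mu^\pm$, \eqref{eq:commute} gives
\[
\Gamma\mu_j^\pm(x,t)\le\int_{E^\pm\cap\{s<t\}}p_{t-s+\delta_j}(x,y)\dd\mu^\pm(y,s)+\Gamma P_{\delta_j}\gamma(x,t).
\]
There is $r>0$ such that each $(x,t)\in Q$ has distance at least $r$ from one of the sets $E^\pm$. For the corresponding sign, \eqref{eq:gauss} bounds the integral by a constant independent of $(x,t)$ and $j$. So \eqref{eq:sep} holds with $\gamma_j:=P_{\delta_j}\gamma$, and Lemma~\ref{lm:sum} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
\begin{proof}[Proof of Theorem~\ref{th:main}]
The convergence of $(v_j)$ and the integrability claims are contained in Lemmas~\ref{lm:comp} and~\ref{lm:energy}. Write $\mathcal E(z):=\|\rho(z)\nabla z\|_\zeta^2$ and $d_j:=\|\rho(v_j)\nabla v_j-\rho(v)\nabla v\|_\zeta^2$. The weak convergence in Lemma~\ref{lm:equiv} implies
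\[
d_j=\mathcal E(v_j)-\mathcal E(v)+o(1)\qquad\text{as }j\to\infty.
\]
We apply \eqref{eq:id} to $v_j$ and to $P_\delta v_j=\Gamma(P_\delta v_{0j},P_\delta f_j)$, subtract, and use the symmetry of $P_\delta$. This gives
\[
\mathcal E(v_j)-\mathcal E(P_\delta v_j)=D_{j,\delta}(\rho)-\int_Q\big(S(v_j)-S(P_\delta v_j)\big).
\]
For fixed $\delta$, we have $P_\delta\mu_j\ws P_\delta\mu$, and $(\nabla P_\delta v_j)_{j\in\N}$ is bounded in $L^\infty(Q)$ by \eqref{eq:gauss} and \eqref{eq:commute}. Thus $\mathcal E(P_\delta v_j)\to\mathcal E(P_\delta v)$ by Lemma~\ref{lm:equiv}. As $S$ is Lipschitz continuous, we arrive at
\[
\lim_{j\to\infty}\big(d_j-D_{j,\delta}(\rho)\big)=\mathcal E(P_\delta v)-\mathcal E(v)-\int_Q\big(S(v)-S(P_\delta v)\big).
\]
By Lemma~\ref{lm:moll}, the right-hand side tends to $0$ as $\delta\searrow0$. This proves \eqref{eq:formula}. By \eqref{eq:formula} and Lemma~\ref{lm:equiv}, each of (i)--(iii) is equivalent to $(v_j)$ being non-concentrating.
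\end{proof}

\section{Necessity of the conditions: proofs of Theorems~\ref{th:kato} and~\ref{th:pos}}
The sufficiency of \eqref{K} and \eqref{D} has been shown above. To see that \eqref{K} is necessary, we compare a potential with its remote part on the set where the source acts.

\begin{proof}[Proof of Theorem~\ref{th:kato}]
Part (i) follows from Lemmas~\ref{lm:kato} and~\ref{lm:equiv}.

In (ii) we may assume by symmetry that $(f_j^-)$ is uniformly integrable. Put $F_j:=|f_j|=f_j+2f_j^-$ and suppose that \eqref{K} fails. For fixed $j$, the integral in \eqref{K} decreases to $0$ as $\delta\searrow0$. Hence there are $c>0$ and a subsequence along which
\begin{align}\label{eq:contra}
\liminf_{j\to\infty}\int_QF_j\min\{1,\Gamma_\delta F_j\}\ge c\qquad\text{for all }\delta>0.
\end{align}
By the Dunford--Pettis theorem, applied to $(f_j^-)$, we may also assume that $F_j\ws F$ for some $F\in L^1(Q)$. Let
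\[
z_j:=\Gamma F_j=v_j+\Gamma(-v_{0j},2f_j^-)\qquad\text{and}\qquad z:=\Gamma F.
\]
Both summands are non-concentrating, by assumption and by Lemma~\ref{lm:kato}. Since $F_j\ge0$, \eqref{eq:sep} is trivial, and $(z_j)$ is non-concentrating by Lemma~\ref{lm:sum}. We use \eqref{eq:id} for $z_j$ and $z$, with $S(s):=1-\ee^{-s}$ for $s\ge0$ and $S(s):=s$ for $s<0$. The left-hand sides converge, and so
\[
\int_Q\zeta F_j\ee^{-z_j}\to\int_Q\zeta F\ee^{-z}.
\]
By Lemma~\ref{lm:comp}, $\psi_{j,\delta}:=\zeta\ee^{-R_\delta F_j}$ converges in $C^0(\Qb)$ to $\zeta\ee^{-R_\delta F}\ge\zeta\ee^{-z}$. Because $z_j\ge R_\delta F_j+\Gamma_\delta F_j$, we infer that
\[
\limsup_{j\to\infty}\int_Q\psi_{j,\delta}F_j\big(1-\ee^{-\Gamma_\delta F_j}\big)\le\int_Q\zeta F\big(\ee^{-R_\delta F}-\ee^{-z}\big)=:\epsilon(\delta),
\]
and $\epsilon(\delta)\to0$ as $\delta\searrow0$ by dominated convergence. Now $\min\{1,s\}\le2(1-\ee^{-s})$ for $s\ge0$, and $1\le N\psi_{j,\delta}+(1-N\psi_{j,\delta})^+$ for $N>0$. Therefore \eqref{eq:contra} implies
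\[
\frac c2\le N\epsilon(\delta)+\int_QF\big(1-N\zeta\ee^{-z}\big)^+.
\]
As $z<\infty$ a.e., letting $\delta\searrow0$ and then $N\to\infty$ gives a contradiction.
\end{proof}

The measures required in \eqref{D} are obtained by keeping the part of the data which acts where $v_j$ is not too large.

\begin{proof}[Proof of Theorem~\ref{th:pos}]
Sufficiency follows from Lemmas~\ref{lm:D} and~\ref{lm:equiv}.

Conversely, let the weighted gradients converge strongly, and let $\eta>0$. Choose $0\le\beta\le\mu$ and $K>0$ with $\Gamma\beta\le K$ and $\int\zeta\dd\beta\ge\diff(\mu)-\frac\eta2$, and then $k>0$ with $KT\|\mu\|/k\le\frac\eta2$. Fix a concave $H\in C^2(\R)$ with $H(s)=s$ for $s\le k$ and $H'=0$ on $[2k,\infty)$, and set
\[
\beta_j:=\big(H(v_{0j}),H'(v_j)f_j\big),\qquad e_j:=-H''(v_j)|\nabla v_j|^2,\qquad e:=-H''(v)|\nabla v|^2.
\]
Then $0\le\beta_j\le\mu_j$. Lemma~\ref{lm:chain} gives $\Gamma\beta_j+\Gamma e_j=H(v_j)$, so both potentials take values in $[0,2k]$.

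Let $\tau<T$. By assumption, $H(v_j)\to H(v)$ in $L^2((0,\tau);W^{1,2}(\Omega))$ and $\zeta e_j\to\zeta e$ in $L^1(Q)$. In particular, $\Gamma e_j\to\Gamma e$ in $L^1(Q)$ and $|\Gamma e_j-\Gamma e|\le2k$. Applying \eqref{eq:energy} to the source $(e_j-e)\one_{\{t<\tau\}}$, we get
\[
\int_0^\tau\!\!\int_\Omega|\nabla\Gamma(e_j-e)|^2\le4k\int_0^\tau\!\!\int_\Omega|e_j-e|\to0.
\]
Hence $(\Gamma\beta_j)$ converges in $L^2_\loc([0,T);W^{1,2}(\Omega))$, and by \eqref{eq:mass},
\begin{align}\label{eq:betamass}
\int_{\Qb}\zeta\dd\beta_j\to\int_QH(v)-\int_Q\zeta e.
\end{align}

To bound this limit from below, we approximate $v$ in a different way. By the semigroup property, $R_\delta\mu$ is the potential of the bounded function
\[
A_\delta\mu(x,t):=\frac1\delta\int_{\{\delta<t-s<2\delta\}}p_{t-s}(x,y)\dd\mu(y,s),
\]
and likewise for $\beta$. Put $z_\delta:=R_\delta\mu$ and $b_\delta:=\one_{\{z_\delta>k\}}A_\delta\beta$. In $\{b_\delta>0\}$ we have $\Gamma b_\delta\le\Gamma\beta\le K\le\frac Kkz_\delta$ a.e. Lemma~\ref{lm:dom} and \eqref{eq:mass} thus give $\int_Q\zeta b_\delta\le\frac Kk\int_Qz_\delta\le\frac\eta2$. By \eqref{eq:id},
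\[
\int_QH(z_\delta)+\int_Q\zeta H''(z_\delta)|\nabla z_\delta|^2=\int_Q\zeta H'(z_\delta)A_\delta\mu\ge\int_Q\zeta(A_\delta\beta-b_\delta)\ge\int_QR_\delta\beta-\frac\eta2.
\]
We let $\delta\searrow0$, using Lemma~\ref{lm:comp}, $H''\le0$ and Fatou's lemma. This shows that the limit in \eqref{eq:betamass} is at least $\int\zeta\dd\beta-\frac\eta2\ge\diff(\mu)-\eta$.
\end{proof}

Next we show that square integrability of the weight cannot be dispensed with.

\begin{proposition}\label{pr:weights}
Let $\rho\colon\R\to\R$ be a Borel function with $\int_\R\rho^2=\infty$. There are $v_{0j}\in C^\infty(\Ob)$, converging in $L^1(\Omega)$ to a constant, such that $v_j:=\Gamma(v_{0j},0)$ satisfies $\int_0^\tau\!\int_\Omega\rho^2(v_j)|\nabla v_j|^2\to\infty$ for every $\tau\in(0,T)$.
\end{proposition}
\begin{proof}
By symmetry we may assume $\int_0^\infty\rho^2=\infty$. Choose $N_j$ such that $\phi_j:=\min\{\rho^2,N_j\}\one_{(0,N_j)}$ has integral at least $j^2$, and let $S_j(s):=\int_\R(s-r)^+\phi_j(r)\dd r$. Take $0\le h_j\in C_c^\infty(\Omega)$ with $\int_\Omega h_j=\frac1j$ and $|\supp h_j|\le\frac1{2j(N_j+1)}$, and set $v_{0j}:=h_j-1$. Then $\int_\Omega(v_{0j}-r)^+\ge\frac1{2j}$ for $r\in(0,N_j)$, so $\int_\Omega S_j(v_{0j})\ge\frac j2$.

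By \eqref{eq:gauss}, $v_j<0$ in $\Omega\times[\tau,T)$ for large $j$. Integrating \eqref{eq:chain} over $\Omega$ at a suitable time in $(\tau,T)$ therefore yields
\[
\int_0^\tau\!\!\int_\Omega\phi_j(v_j)|\nabla v_j|^2=\int_\Omega S_j(v_{0j})\ge\frac j2.\qedhere
\]
\end{proof}

The geometry of the following example, including its critical radius, is that of Cioranescu and Murat \cite{CM}.

\begin{example}\label{ex}
Let $n\ge3$, $r_j\in(0,\frac1{2j})$ with $jr_j\to0$, $v_{0j}:=0$ and
\[
f_j(x,t):=\frac1{j^n|B_{r_j}|}\sum_{a\in j^{-1}\mathbb Z^n}\one_{B_{r_j}(a)}(x),\qquad(x,t)\in Q.
\]
Then $f_j\ws1$ in $\M$, but no subsequence converges weakly in $L^1(Q)$. From \eqref{eq:gauss} we obtain $P_sf_j\le C(1+j^{-n}\max\{s,r_j^2\}^{-n/2})$, and hence $\Gamma_\delta f_j\le C(\delta+j^{-n}r_j^{2-n})$. On the other hand, the standard lower bound $p_s(x,y)\ge cs^{-n/2}$ for $|x-y|^2\le s\le T$ gives $\Gamma_\delta f_j\ge cj^{-n}r_j^{2-n}$ on each ball contained in $\Omega$, provided $t,\delta\ge8r_j^2$. By Theorem~\ref{th:kato}, the weighted gradients converge strongly if and only if $j^nr_j^{n-2}\to\infty$.
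\end{example}

\section{Application: a chemotaxis system with logarithmic sensitivity and signal consumption}\label{sec:app}
We now turn to the problem
\begin{align}\label{ks}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(\frac uv\nabla v)+g(u)&\text{in }\Omega\times(0,\infty),\\
v_t=\Delta v-uv&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,\infty),\\
u(\cdot,0)=u_0,\ v(\cdot,0)=v_0&\text{in }\Omega.
\end{cases}
\end{align}
For $g\equiv0$, this is the model of Keller and Segel \cite{KS} for bands of bacteria which follow a nutrient while consuming it.

For $g\equiv0$ and large data, Winkler constructed global generalized solutions in planar domains \cite{W16} and renormalized solutions under radial symmetry \cite{W18}. The nonradial large-data results in dimensions $n\ge3$ that we know of all modify the system. They require a logistic source \cite{LL}, more generally $g(s)/s\to-\infty$ \cite[Theorem~7.1]{F}, enhanced diffusion \cite{YL}, or a consumption rate which is of smaller order than $v$ near $v=0$ \cite{F2}. None of these modifications is needed.

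\begin{theorem}\label{th:app}
Let $\Omega\subset\R^n$, $n\in\N$, be a smooth, bounded domain, let $\chi>0$, and let $g\in C^1([0,\infty))$ satisfy
\begin{align}\label{eq:g}
g(0)\ge0\qquad\text{and}\qquad\limsup_{s\to\infty}\frac{g(s)}s\le0.
\end{align}
Let $0\le u_0\in L^1(\Omega)$ and $0<v_0\in L^\infty(\Omega)$ with $\ln v_0\in L^1(\Omega)$. Then \eqref{ks} has a global generalized solution in the sense of Definition~\ref{def}.
\end{theorem}

\subsection{Solution concept}
We use the concept of \cite[Definition~7.2]{F}, which originates in \cite{W15,W16}. The two terms involving $g$ are written with the signs dictated by \eqref{ks}; the preprint \cite{F} prints the opposite ones.

\begin{definition}\label{def}
Let $0\le u\in L^1_\loc(\Ob\times[0,\infty))$ and $0<v\in L^\infty(\Omega\times(0,\infty))$ satisfy
\[
z:=\ln(u+1),\ \ln v\in L^2_\loc([0,\infty);W^{1,2}(\Omega))\qquad\text{and}\qquad g(u)\in L^1_\loc(\Ob\times[0,\infty)),
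\]
and put $J:=\nabla z-\frac{\chi u}{u+1}\nabla\ln v$. The pair $(u,v)$ is a \emph{global generalized solution} of \eqref{ks} if
\begin{itemize}
\item for all $0\le\varphi\in C_c^\infty(\Ob\times[0,\infty))$,
\begin{align}\label{eq:super}
-\iinf z\varphi_t-\int_\Omega\ln(u_0+1)\varphi(\cdot,0)\ge\iinf J\cdot(\varphi\nabla z-\nabla\varphi)+\iinf\frac{g(u)}{u+1}\varphi,
\end{align}
\item for a.e.\ $t>0$,
\begin{align}\label{eq:massineq}
\int_\Omega u(\cdot,t)\le\int_\Omega u_0+\int_0^t\!\!\int_\Omega g(u),
\end{align}
\item and for all $\varphi\in C_c^\infty(\Ob\times[0,\infty))$,
\begin{align}\label{eq:weakv}
-\iinf v\varphi_t-\int_\Omega v_0\varphi(\cdot,0)=-\iinf\nabla v\cdot\nabla\varphi-\iinf uv\varphi.
\end{align}
\end{itemize}
\end{definition}

\begin{remark}
Smooth generalized solutions with positive $v$ are classical; cf.\ \cite[Lemma~2.1]{W15} and \cite[Subsection~7.1]{F}. For $g\equiv0$ and $n\ge3$, we do not know whether our solutions satisfy \eqref{eq:massineq} with equality, as the planar ones in \cite{W16} do.
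\end{remark}

\subsection{Construction of a global generalized solution: proof of Theorem~\ref{th:app}}
We assume the hypotheses of Theorem~\ref{th:app}, and set $V:=\|v_0\|_{L^\infty(\Omega)}$ and $F_j(s):=\frac s{1+s/j}$. Choose nonnegative $u_{0j},w_{0j}\in C_c^\infty(\Omega)$ with $u_{0j}\to u_0$ and $w_{0j}\to\ln\frac V{v_0}$ in $L^1(\Omega)$. Then $v_{0j}:=V\ee^{-w_{0j}}\to v_0$ in $L^1(\Omega)$. With these initial data and homogeneous Neumann conditions, consider
\begin{align}\label{ksj}
u_{jt}=\Delta u_j-\chi\nabla\cdot\Big(\frac{F_j(u_j)}{v_j}\nabla v_j\Big)+g(u_j),\qquad v_{jt}=\Delta v_j-F_j(u_j)v_j.
\end{align}
This problem has a global classical solution with $u_j\ge0$ and $0<v_j\le V$, by the argument of \cite[Lemma~3.1]{LL}. Indeed, standard local theory gives a maximal solution, with $u_j\ge0$ because $g(0)\ge0$. Since $0\le F_j\le j$, comparison yields $\ee^{-jt}\min v_{0j}\le v_j\le V$. On bounded time intervals, $\nabla v_j$ and thus the taxis flux are then bounded. As $g(s)\le c(1+s)$ for some $c>0$, the variation-of-constants formula and Gronwall's lemma bound $u_j$ on these intervals, which excludes blow-up.

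The nonnegative functions $z_j:=\ln(u_j+1)$ and $w_j:=\ln\frac V{v_j}$ solve
\begin{align}\label{eq:zw}
z_{jt}=\nabla\cdot J_j+J_j\cdot\nabla z_j+G_j,\qquad w_{jt}=\Delta w_j-|\nabla w_j|^2+F_j(u_j),
\end{align}
where
\[
J_j:=\nabla z_j+\chi a_j\nabla w_j,\qquad a_j:=\frac{F_j(u_j)}{u_j+1}\in[0,1],\qquad G_j:=\frac{g(u_j)}{u_j+1}.
\]
The last term in the next estimate controls the consumption without any help from $g$. For nonsingular sensitivities, this idea is due to Winkler \cite{W15}.

\begin{lemma}\label{lm:apriori}
For each $T>0$ there is $C>0$ such that, for all $j\in\N$,
\[
\sup_{t\in(0,T)}\int_\Omega(u_j+w_j)+\int_0^T\!\!\int_\Omega\Big(|g(u_j)|+|\nabla w_j|^2+|\nabla z_j|^2+F_j(u_j)v_jz_j\Big)\le C.
\]
\end{lemma}
\begin{proof}
Integrating the first equation in \eqref{ksj} gives
\begin{align}\label{eq:massj}
\int_\Omega u_j(\cdot,t)+\int_0^t\!\!\int_\Omega g^-(u_j)=\int_\Omega u_{0j}+\int_0^t\!\!\int_\Omega g^+(u_j).
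\end{align}
Since $g^+(s)\le c(1+s)$, Gronwall's lemma provides the bounds for $u_j$ and $g(u_j)$. From \eqref{ksj} and \eqref{eq:zw} we further obtain
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_\Omega w_j+\int_\Omega|\nabla w_j|^2&\le\int_\Omega u_j,\\
-\frac{\mathrm d}{\mathrm dt}\int_\Omega z_j+\frac12\int_\Omega|\nabla z_j|^2&\le\frac{\chi^2}2\int_\Omega|\nabla w_j|^2+\int_\Omega|g(u_j)|,\\
\frac{\mathrm d}{\mathrm dt}\int_\Omega v_jz_j+\int_\Omega F_j(u_j)v_jz_j&=-\int_\Omega\nabla v_j\cdot(\nabla z_j+J_j)+\int_\Omega v_j(J_j\cdot\nabla z_j+G_j).
\end{align*}
We integrate these in time, in the order given, using $0\le z_j\le u_j$, $v_j\le V$ and $|\nabla v_j|\le V|\nabla w_j|$.
\end{proof}

These bounds yield a candidate for the solution.

\begin{lemma}\label{lm:limit}
There is a pair $(u,v)$ with the regularity required in Definition~\ref{def} which satisfies \eqref{eq:massineq} and \eqref{eq:weakv}. With $z:=\ln(u+1)$ and $w:=\ln\frac Vv$, along a subsequence,
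\begin{alignat}{2}
(u_j,v_j)&\to(u,v)&\quad&\text{a.e.\ in }\Omega\times(0,\infty),\label{eq:l1}\\
(\nabla z_j,\nabla w_j)&\rightharpoonup(\nabla z,\nabla w)&&\text{in }L^2_\loc(\Ob\times[0,\infty)),\label{eq:l2}\\
G_j&\to\tfrac{g(u)}{u+1}&&\text{in }L^1_\loc(\Ob\times[0,\infty)),\label{eq:l3}\\
\rho(v_j)\nabla v_j&\to\rho(v)\nabla v&&\text{in }L^2_\loc(\Ob\times[0,\infty))\text{ for all }\rho\in L^2(\R).\label{eq:l4}
\end{alignat}
\end{lemma}
\begin{proof}
By a diagonal argument, it suffices to work in $Q=\Omega\times(0,T)$ for arbitrary $T>0$. Lemma~\ref{lm:apriori} and Poincar\'e's inequality bound $(z_j)$ and $(w_j)$ in $L^2((0,T);W^{1,2}(\Omega))$. By \eqref{eq:zw}, $(z_{jt})$ is bounded in $L^1((0,T);(W^{n+1,2}(\Omega))^*)$. The Aubin--Lions lemma gives a subsequence along which $z_j$, and hence $u_j$, converges a.e. By Fatou's lemma, the limit $u$ and $g(u)$ belong to $L^1(Q)$.

The sources $f_j:=-F_j(u_j)v_j$ are uniformly integrable, because $|f_j|\le VN$ in $\{u_j\le N\}$ and $\int_{\{u_j>N\}}|f_j|\le C/\ln(N+1)$. Along a further subsequence, Theorems~\ref{th:main} and~\ref{th:kato}~(i) give $v_j\to v$ a.e.\ and in $L^1((0,T);W^{1,1}(\Omega))$, as well as \eqref{eq:l4}. By Vitali's theorem, $f_j\to-uv$ in $L^1(Q)$, and \eqref{eq:weakv} follows. Fatou's lemma shows that $w<\infty$, that is, $v>0$ a.e. The bounds for $(z_j)$ and $(w_j)$ then imply \eqref{eq:l2}.

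The functions $G_j$ are uniformly bounded in $\{u_j\le N\}$, and $\int_{\{u_j>N\}}|G_j|\le C/N$. So Vitali's theorem gives \eqref{eq:l3}. Finally, $g^+(s)/s\to0$ as $s\to\infty$ by \eqref{eq:g}. Hence $(g^+(u_j))$ is uniformly integrable and converges to $g^+(u)$ in $L^1(Q)$. Applying Fatou's lemma on the left of \eqref{eq:massj} yields \eqref{eq:massineq}.
\end{proof}

Only the uniformly integrable case of Part~I was needed here. The remaining difficulty is that $s\mapsto\frac1s$ is not an admissible weight in \eqref{eq:l4}, so we cannot pass to the limit in $\nabla z_j\cdot\nabla w_j$. In \cite{F}, this is resolved through the $L^1$ convergence of $(u_j)$, which is not available to us. Instead we cut off large values of $w_j$. Cut-offs in both components were used for systems with signal production by Zhigun \cite{Z}, where they remain part of the solution concept. Here they can be removed again.

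\begin{lemma}\label{lm:super}
The pair $(u,v)$ from Lemma~\ref{lm:limit} satisfies \eqref{eq:super}.
\end{lemma}
\begin{proof}
Fix $0\le\varphi\in C_c^\infty(\Ob\times[0,\infty))$ and $\xi\in C_c^\infty([0,\infty);[0,1])$ with $\xi=1$ on $[0,1]$. For $\alpha\in(0,1)$ and $m\in\N$, let
\[
\Phi(z,w):=\frac{1-\ee^{-\alpha z}}\alpha\,\xi\Big(\frac wm\Big),\qquad z,w\ge0.
\]
Then $\Phi_z=\ee^{-\alpha z}\xi(\frac wm)$ and $\Phi_{zz}=-\alpha\Phi_z$. With a constant depending only on $\xi$,
\begin{align}\label{eq:Phi}
|\Phi_w|+|\Phi_{zw}|+|\Phi_{ww}|\le\frac C{\alpha m}.
\end{align}
We test the equations in \eqref{eq:zw} with $\Phi_z\varphi$ and $\Phi_w\varphi$, respectively, where $\Phi$ and its derivatives are evaluated at $(z_j,w_j)$. Adding the results gives
\begin{align}\label{eq:test}
&-\iinf\Phi\varphi_t-\int_\Omega\Phi\big(\ln(u_{0j}+1),w_{0j}\big)\varphi(\cdot,0)\notag\\
&\qquad=\iinf\ee^{-\alpha z_j}\xi\Big(\frac{w_j}m\Big)\Big(J_j\cdot\big((1+\alpha)\varphi\nabla z_j-\nabla\varphi\big)+G_j\varphi\Big)+I_j,
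\end{align}
where
\begin{align*}
I_j:={}&-\iinf\varphi\Big(\Phi_{zw}(J_j+\nabla z_j)\cdot\nabla w_j+\Phi_{ww}|\nabla w_j|^2\Big)\\
&+\iinf\Phi_w\Big(\big(F_j(u_j)-|\nabla w_j|^2\big)\varphi-\nabla w_j\cdot\nabla\varphi\Big).
\end{align*}
By \eqref{eq:Phi} and Lemma~\ref{lm:apriori}, $|I_j|\le\frac{C_\varphi}{\alpha m}$ with $C_\varphi$ independent of $j$, $\alpha$ and $m$. For $F_j(u_j)$, only the $L^1$ bound is used here.

We now let $j\to\infty$ in \eqref{eq:test}. The function $\rho(s):=-\frac1s\xi(\frac1m\ln\frac Vs)$ on $(0,V]$, extended by zero, is bounded. Thus \eqref{eq:l4} shows that
\[
\xi\Big(\frac{w_j}m\Big)\nabla w_j=\rho(v_j)\nabla v_j\to\xi\Big(\frac wm\Big)\nabla w\qquad\text{in }L^2_\loc(\Ob\times[0,\infty)).
\]
Moreover, $a_j\ee^{-\alpha z_j}\to\frac u{u+1}\ee^{-\alpha z}$ boundedly a.e. Together with \eqref{eq:l1}--\eqref{eq:l3}, this gives convergence of every term in \eqref{eq:test} except $I_j$ and
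\[
(1+\alpha)\iinf\varphi\,\ee^{-\alpha z_j}\xi\Big(\frac{w_j}m\Big)|\nabla z_j|^2.
\]
The latter is the squared $L^2$ norm of a weakly convergent sequence and hence lower semicontinuous. We conclude that
\begin{align*}
&-\iinf\Phi(z,w)\varphi_t-\int_\Omega\Phi\Big(\ln(u_0+1),\ln\frac V{v_0}\Big)\varphi(\cdot,0)\\
&\qquad\ge\iinf\ee^{-\alpha z}\xi\Big(\frac wm\Big)\Big(J\cdot\big((1+\alpha)\varphi\nabla z-\nabla\varphi\big)+\frac{g(u)}{u+1}\varphi\Big)-\frac{C_\varphi}{\alpha m}.
\end{align*}
Here $0\le\Phi(z,w)\le z$, both $w$ and $\ln\frac V{v_0}$ are finite a.e., and $J,\nabla z\in L^2_\loc(\Ob\times[0,\infty))$. By dominated convergence, letting first $m\to\infty$ and then $\alpha\searrow0$ yields \eqref{eq:super}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:app}]
The pair from Lemma~\ref{lm:limit} has the required regularity and satisfies \eqref{eq:massineq} and \eqref{eq:weakv}. By Lemma~\ref{lm:super}, it also satisfies \eqref{eq:super}.
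\end{proof}

\end{document}
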